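\documentclass{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\renewcommand\P{\mathbb{P}}

\begin{document}

\begin{center}
\Large An elementary proof of van Luijk's density theorem \\
for matrices with integral eigenvalues
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract}:
\begin{quote}\small
Symmetric $3\times 3$ matrices with zero diagonal, taken together with
their eigenvalues, form a projective surface. Van Luijk proved that its
rational points are Zariski dense, using the height pairing on an
elliptic K3 surface. We give a short elementary proof, based on a
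classical identity between differences of squares and the fact that a
sum of three odd numbers is odd.
\end{quote}

\noindent{\bf Keywords}:
\begin{quote}\small
integral eigenvalues, Zariski density, concordant forms, Pythagorean triples
\end{quote}

\begin{center}
\begin{tabular}{rlr}
1.& Introduction & \pageref{secone}\\
2.& Squares with prescribed differences & \pageref{sectwo}\\
3.& Proof of the main theorem & \pageref{secthree}\\
4.& Rational curves on $X$ & \pageref{secfour}\\
  & References & \pageref{secref}
\end{tabular}
\end{center}

\section{Introduction}\label{secone}

A problem of F.~Beukers \cite{NAW} asks for integers $a,b,c$ such that
all eigenvalues of
$$
M_{a,b,c}=\begin{pmatrix}0&a&b\\ a&0&c\\ b&c&0\end{pmatrix}
$$
are integers. The matrix should be {\em nontrivial}, meaning that $|a|$,
$|b|$, and $|c|$ are nonzero and distinct. Solutions were found by
R.~van Luijk and by R.~Vidunas, see \cite{BLV}. The method of this note
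gives, for instance, the following family. If $p^2+q^2=r^2$ and
\begin{equation}\label{family}
\begin{aligned}
a&=2pqr^3(q^2-p^2), &\qquad x&=4p^2q^2r(p^2-q^2),\\
b&=p(r^6-4p^4q^2),  & y&=r(r^6-4p^4q^2),\\
c&=q(r^6-4p^2q^4),  & z&=-r(r^6-4p^2q^4),
\end{aligned}
\end{equation}
then $x,y,z$ are the eigenvalues of $M_{a,b,c}$. The triple $(3,4,5)$
leads to $(a,b,c)=(21000,31323,25636)$ and
$(x,y,z)=(-20160,52205,-32045)$.

In general, to say that $x,y,z$ are the eigenvalues of $M_{a,b,c}$ is to
say that
\begin{equation}\label{charpoly}
\lambda^3-(a^2+b^2+c^2)\lambda-2abc=(\lambda-x)(\lambda-y)(\lambda-z)
\end{equation}
holds identically in $\lambda$. Up to scaling, the integral solutions
are therefore the rational points of the surface $X\subset\P^5_\Q$ with
equations
\begin{equation}\label{eqs}
x+y+z=0,\qquad xy+yz+zx=-a^2-b^2-c^2,\qquad xyz=2abc.
\end{equation}
Our purpose is to give a simpler proof of the main theorem of \cite{Lu}.

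\begin{theorem}[van Luijk]\label{main}
The set $X(\Q)$ is Zariski dense in $X$.
\end{theorem}

Van Luijk resolves the twelve singular points of $X$ and shows that the
result is a K3 surface on which $x/a$ defines an elliptic fibration. He
computes a Weierstrass model and the singular fibers, and uses Shioda's
height pairing to show that a section made of trivial matrices has
infinite order. That last step could be replaced by specialization and
the Lutz--Nagell theorem, but one would still need that theorem, the
passage to a Weierstrass model, and the irreducibility of $X$.

We keep two ideas from \cite{Lu}: we fix the ratio $x/a$, and we start
from a trivial matrix. The simplification comes from using only those
ratios for which $1-x/a$ and $1+x/a$ are both squares. For these, the
equations of $X$ merely prescribe the differences between three squares.
A classical identity turns one solution of that problem into another,
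and each time exactly one more factor $2$ appears in the denominators,
so the solutions never repeat. No theory of elliptic curves or surfaces
is needed, nor is the irreducibility of $X$. The only result we quote is
the standard lower bound for the dimension of a set defined by three
equations.

Section \ref{sectwo} contains the identity, and Section \ref{secthree}
the proof of Theorem \ref{main}. In Section \ref{secfour} we will see
that the argument also yields infinitely many parametrizations, among
them (\ref{family}). The remarks explain where the ideas come from and
are not used in any proof.

\section{Squares with prescribed differences}\label{sectwo}

\begin{definition}
A rational number is {\em odd} if it is a quotient of two odd integers.
It has {\em valuation} $e$ if it is $2^e$ times an odd rational number.
In particular, it is then nonzero.
\end{definition}

Products and quotients of odd rational numbers are odd. So is a sum of
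three of them, as one sees by choosing a common odd denominator.

\begin{lemma}\label{double}
Suppose that $u,v,w\in\Q$ all have valuation $e$. Then there are
$u',v',w'\in\Q$, all of valuation $e-1$, such that
$$
w'^2-u'^2=w^2-u^2 \qquad\text{and}\qquad w'^2-v'^2=w^2-v^2.
$$
\end{lemma}

\begin{proof}
The numbers $A=vw/u$, $B=wu/v$, and $C=uv/w$ have valuation $e$. Put
\begin{equation}\label{step}
u'=\frac{B+C-A}{2},\qquad v'=\frac{C+A-B}{2},\qquad w'=\frac{A+B-C}{2}.
\end{equation}
Each numerator is $2^e$ times a sum of three odd numbers, so $u',v',w'$
have valuation $e-1$. Moreover,
\begin{align*}
(w'+u')(w'-u')&=B(A-C)=w^2-u^2,\\
(w'+v')(w'-v')&=A(B-C)=w^2-v^2. \qedhere
\end{align*}
\end{proof}

\begin{remark}\label{classical}
Lemma \ref{double} is classical in substance. Making $w^2-M$ and $w^2-N$
equal to squares $u^2$ and $v^2$ is Euler's problem of concordant forms,
see \cite{On}. The formulas (\ref{step}) express duplication on the
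curve $\eta^2=\xi(\xi-M)(\xi-N)$, where twice the point $(w^2,uvw)$ has
first coordinate $w'^2$. Recognizing points of infinite order by their
denominators is the idea behind the Lutz--Nagell theorem, see \cite{Si},
\S\S\,VII.3 and VIII.7.
\end{remark}

\section{Proof of the main theorem}\label{secthree}

Let $U\subset X$ be the open subset given by $a\neq0$. On $U$ we scale
so that $a=1$, and we solve the equation $x+y+z=0$ by writing
\begin{equation}\label{coords}
x=2t,\qquad y=-t+w,\qquad z=-t-w.
\end{equation}

\begin{lemma}\label{model}
In the affine coordinates $t,w,b,c$, the equations of $U$ are
\begin{equation}\label{twosquares}
\begin{aligned}
(b+c)^2&=(1-2t)\big(w^2-(1+t)^2\big),\\
(b-c)^2&=(1+2t)\big(w^2-(1-t)^2\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The identity (\ref{charpoly}) now reads
$$
\lambda^3-(1+b^2+c^2)\lambda-2bc=(\lambda-2t)\big((\lambda+t)^2-w^2\big).
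$$
The difference of the two sides has degree at most $1$ in $\lambda$, so
it is zero if and only if it vanishes at $\lambda=1$ and $\lambda=-1$.
These two conditions are (\ref{twosquares}).
\end{proof}

Let $S$ be the set of pairs $(t,w)\in\Q^2$ for which both right-hand
sides in (\ref{twosquares}) are squares of nonzero rational numbers.

\begin{proposition}\label{plane}
No nonzero polynomial in $\C[t,w]$ vanishes on $S$.
\end{proposition}

\begin{proof}
For a positive even integer $k$, take the Pythagorean triple
$(p,q,r)=(k^2-1,\,2k,\,k^2+1)$ and put
$$
t=\frac{pq}{r^2},\qquad m=\frac{p-q}{r},\qquad n=\frac{p+q}{r}.
$$
Then $m^2=1-2t$ and $n^2=1+2t$. Since $p$ and $r$ are odd and $q$ is
even, the numbers $m$, $n$, $1+t$, and $1-t$ are odd. Hence
$$
u_0=\frac{m(1+t)}{t},\qquad v_0=\frac{n(1-t)}{t},\qquad
w_0=\frac{(1+t)(1-t)}{t}
$$
all have the same valuation $e$, namely that of $1/t$. From
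$(1-t)^2-m^2=t^2=(1+t)^2-n^2$ we see that the equations
\begin{equation}\label{diffs}
w_j^2-u_j^2=(1+t)^2,\qquad w_j^2-v_j^2=(1-t)^2
\end{equation}
hold for $j=0$. Applying Lemma \ref{double} repeatedly, we obtain for
every $j\geq0$ a solution $u_j,v_j,w_j$ of (\ref{diffs}) in numbers of
valuation $e-j$. At $(t,w_j)$ the right-hand sides of (\ref{twosquares})
equal $(mu_j)^2$ and $(nv_j)^2$, so $(t,w_j)\in S$. The $w_j$ are
distinct, because their valuations are.

Now suppose that a polynomial $\sum_i g_i(t)w^i$ vanishes at all these
pairs. For each of our values of $t$ it has infinitely many roots $w$,
so all $g_i$ vanish at that value. There are infinitely many such
values, as $t$ is positive and tends to $0$ for $k\to\infty$. Hence all
$g_i$ are zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\in\C[t,w,b,c]$ vanish on $U(\Q)$, and use $\sigma=b+c$ and
$\delta=b-c$ as coordinates in place of $b$ and $c$. Eliminating
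$\sigma^2$ and $\delta^2$ by Lemma \ref{model}, we find
$F_0,\dots,F_3\in\C[t,w]$ such that
$$
F=F_0+F_1\sigma+F_2\delta+F_3\sigma\delta \qquad\text{on } U.
$$
Above each $(t,w)\in S$ lie four rational points
$(t,w,\pm\sigma,\pm\delta)$ of $U$, with $\sigma\delta\neq0$. As $F$
vanishes at all four, every $F_i$ vanishes at $(t,w)$. By Proposition
\ref{plane} the $F_i$ are zero, so $F$ vanishes on $U$. Thus $U(\Q)$ is
dense in $U$.

It remains to see that $U$ is dense in $X$. Every irreducible component
of the zero set of three forms in $\P^5_\C$ has dimension at least $2$,
see \cite{Ha}, Thm.~I.7.2. On $X\setminus U$ we have $a=0$ and hence
$xyz=0$. This set therefore consists of the conic
\begin{equation}\label{conic}
a=x=y+z=0,\qquad b^2+c^2=y^2
\end{equation}
and the two conics obtained from it by permuting $x,y,z$. It has
dimension $1$, so it contains no component of $X$.
\end{proof}

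\begin{remark}
The starting point is not mysterious. With $b+c=mu_0$ and $b-c=nv_0$ we
get $c=-1$ and $b=y=(1-2t^2)/t$, which is a trivial matrix. Up to a
symmetry of $X$, this is the zero section used in \cite{Lu}. Our values
of $t$ are chosen so that the fiber $x/a=2t$ also has a rational point
on the conic (\ref{conic}), which accounts for the Pythagorean triples.
That point serves as the origin for the duplication in Remark
\ref{classical}. Producing points on many fibers from a rational curve
that crosses them is a standard device, see for instance Bogomolov and
Tschinkel \cite{BT}.
\end{remark}

\section{Rational curves on $X$}\label{secfour}

The proof in \cite{Lu} produces infinitely many one-parameter families
of matrices, and so does ours.

\begin{corollary}
The surface $X$ contains infinitely many curves that can be parametrized
by rational functions with coefficients in $\Q$.
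\end{corollary}

\begin{proof}
Regard $k$ in the proof of Proposition \ref{plane} as a variable. By
induction on $j$, the recursion (\ref{step}) gives
$u_j,v_j,w_j\in\Q(k)$ that are defined and nonzero at every positive
even integer. They satisfy (\ref{diffs}), so by Lemma \ref{model} the
formulas
\begin{equation}\label{curves}
(a,b,c)=\Big(1,\ \frac{mu_j+nv_j}{2},\ \frac{mu_j-nv_j}{2}\Big),\qquad
(x,y,z)=(2t,\ -t+w_j,\ -t-w_j)
\end{equation}
define a rational map $\P^1\dashrightarrow X$. It is nonconstant because
$t$ is, so the closure of its image is a curve. The pairs $(t,w_j)$ for
even $k>0$ and $j\geq 0$ were shown to be Zariski dense in the plane, so
they cannot all come from finitely many curves.
\end{proof}

For $j=1$ the recursion gives
$$
u_1=\frac{1-4t^2-4t^3}{2mnt},\qquad v_1=\frac{1-4t^2+4t^3}{2mnt},\qquad
w_1=\frac{1-2t^2}{2mnt}.
$$
Substituting these in (\ref{curves}), multiplying all six coordinates by
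$2mnt\,r^7$, and changing the signs of $a$ and $c$, we arrive at the
family (\ref{family}).

\end{document}
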